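\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\begin{center}
{\bf\LARGE Exact order of the Weyl remainder on open\\[4pt] subsets of the Sierpinski gasket}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} For an arbitrary open subset $U$ of the Sierpinski gasket $\SG$ avoiding the three corners, we determine the order of the remainder in Weyl's law for the Dirichlet Laplacian. Up to absolute constants, its supremum over $(0,x]$ is $x^{\log3/\log5}$ times the measure of the inner boundary layer of $U$ of width $x^{-\log2/\log5}$, and this size is reached on a fixed proportion of $(0,x]$. No self-similarity or regularity of $U$ is assumed. The lower bound cannot hold at every $x$. Indeed, removing the bottom line of $\SG$ leaves the eigenvalue counting function unchanged on a geometric sequence of intervals, so that the second coefficient, conjectured by Qiu to be bounded away from zero, vanishes on an interval. For the domain cut off by a horizontal line at depth $\theta$, we prove that a log-periodic second term exists if and only if $\theta$ is rational, and that for almost every $\theta$ the remainder takes both signs with full size.

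\section{Introduction}

The spectrum of the standard Laplacian on the Sierpinski gasket $\SG$ was determined by M. Fukushima and T. Shima \cite{FS} by spectral decimation. Let $V_0=\{q_0,q_1,q_2\}$ be the set of corners of $\SG$, with $q_0$ on top, and let $\rho^0(x)$ count the Dirichlet eigenvalues on $\SG\setminus V_0$ that are at most $x$. Throughout the paper
$$\alpha=\frac{\log 3}{\log 5},\qquad \beta=\frac{\log2}{\log5}.$$
By the work of J. Kigami and M. L. Lapidus \cite{KL} and of Kigami \cite{Ki1},
\begin{equation}\label{weyl}
\rho^0(x)=\N(x)+O(1),\qquad \N(x)=g(\log x)x^{\alpha},
\end{equation}
where $g$ is a positive discontinuous function of period $\log5$. R. S. Strichartz \cite{St2} evaluated the bounded term for most $x$.

The remainder becomes unbounded when the boundary is larger. For $0<\theta\le1$, let $\Omega_\theta$ be the set of points of $\SG\setminus\{q_0\}$ whose depth below $q_0$ is less than $\theta$, the total height being $1$. Thus $\Omega:=\Omega_1$ is obtained by deleting $q_0$ and the bottom line $L$. H. Qiu \cite{Q} described the spectrum of $\Omega$ and proved (Theorem 3.10 there) that its Dirichlet counting function satisfies
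\begin{equation}\label{qiu}
0\le\rho^0(x)-\rho^\Omega(x)\le Cx^\beta\log x
\end{equation}
for large $x$. He asked whether the difference is comparable to a power of $x$, and conjectured (Conjecture 8.2 there) that
\begin{equation}\label{conj}
\rho^\Omega(x)=\N(x)+g_2(\log x)x^\beta+o(x^\beta)
\end{equation}
with a periodic function $g_2$ which is bounded and bounded away from zero.

The closest later work is that of Q. Gu and Qiu \cite{GQ}. Using renewal theorems, they obtained two-term formulas for open subsets of p.c.f. self-similar sets with graph-directed self-similar boundary. Their result gives (\ref{conj}) with a bounded $g_2$, and so removes the logarithm from (\ref{qiu}). They also observed that $g_2\not\equiv0$, as a consequence of N. Kajino's results on the partition function \cite{Ka1,Ka2}. These methods require a boundary that repeats itself under magnification. They do not apply to $\Omega_\theta$ with $\theta$ irrational, nor to a general open set.

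Here we treat all open sets, with bounds in both directions. Let $U\subset\SG\setminus V_0$ be nonempty and open, let $\rho^U$ be its Dirichlet counting function, and let $\mu$ be the standard measure. With $d$ the shortest path metric of $\SG$, normalized so that $d(q_0,q_1)=1$, put
\begin{gather*}
U_t:=\{\xi\in U: d(\xi,\SG\setminus U)\le t\},\\
R_U(x):=\mu(U)\N(x)-\rho^U(x),\qquad M_U(x):=x^\alpha\mu(U_{x^{-\beta}}).
\end{gather*}
Since $x^{-\beta}$ is the wavelength at energy $x$, the quantity $M_U(x)$ is the size of the Weyl term of a boundary layer one wavelength thick. Our main result is the following.

\textbf{Theorem 3.1.} \emph{There is an absolute constant $C>1$ such that for every nonempty open set $U\subset\SG\setminus V_0$ and every $x>0$,}

\emph{(1) $|R_U(y)|\le CM_U(x)$ for all $0<y\le x$;}

\emph{(2) $R_U(y)\ge C^{-1}M_U(x)$ for all $y$ in a subset of $(0,x]$ of Lebesgue measure at least $x/C$.}

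In particular $\sup_{y\le x}|R_U(y)|\asymp M_U(x)$, and the inner Minkowski dimension of the boundary can always be read from the spectrum. We also show that three natural strengthenings fail, already for the domains $\Omega_\theta$. First, $|R_U|$ has no pointwise lower bound: $R_\Omega$ vanishes on a geometric sequence of intervals. This answers Qiu's question in the negative and disproves his conjecture that $g_2$ is bounded away from zero. Second, $R_U$ need not be eventually nonnegative, so the analogue of P\'olya's inequality is false on $\SG$. Third, there need not be a log-periodic second term: $\Omega_\theta$ has one only when $\theta$ is rational.

Theorem 3.1 is a two-sided form of the Weyl--Berry conjecture \cite{Be} for drums with a fractal membrane. In $\mathbb R^n$, J. Brossard and R. Carmona \cite{BC} found that the Hausdorff dimension proposed by Berry must be replaced by the Minkowski dimension, and estimated the heat trace from both sides under additional hypotheses. Lapidus \cite{La} proved the corresponding upper bound for the counting function by Dirichlet--Neumann bracketing. Two-sided estimates for open subsets of the line are due to Lapidus and C. Pomerance \cite{LP}. We follow these works in using bracketing for (1) and a trace inequality for (2). The Euclidean trace inequality, which goes back to M. Kac \cite{Kac}, rests on the free heat kernel being constant on the diagonal. On $\SG$ the diagonal of the resolvent kernel oscillates, and a set $U$ that favors its large values can gain an amount of the same order as the loss caused by the boundary. The main step of this paper is to prove that the loss always exceeds the gain.

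The paper is arranged as follows. In Section 2 we recall spectral decimation in the form we need. In Section 3 we state all the results. In Section 4 we prove the upper bound. In Section 5 we estimate the resolvent kernel, and in Section 6 we deduce the trace inequality and the lower bound. Section 7 deals with the domains $\Omega_\theta$, and Section 8 with the limits of the method.

\section{Spectral decimation on cells}

We refer to \cite{Ki2,St1} for the basic theory. Let $F_i\xi=\frac12(\xi+q_i)$. An \emph{$n$-cell} is a set $F_{i_1}\circ\cdots\circ F_{i_n}(\SG)$. It has measure $3^{-n}$ and $d$-diameter $2^{-n}$. It has three \emph{corners}, and it is the \emph{parent} of three $(n+1)$-cells, its \emph{children}, which meet pairwise at its three \emph{midpoints}. The corners of the $n$-cells form the set $V_n$, and two corners of the same $n$-cell are \emph{neighbors}, written $p\sim_n q$. With $r_n:=(3/5)^n$, the energy is
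$$\E(u)=\lim_{n\to\infty}r_n^{-1}\sum_{p\sim_nq}(u(p)-u(q))^2,$$
where each edge is counted once, and $\F$ is the space of continuous functions of finite energy. For a finite union of cells $A$ we write $\E_A$ for the energy in $A$.

Let $\F_U$ consist of the functions in $\F$ that vanish off $U$. Then $\rho^U(x)$ is the largest dimension of a subspace of $\F_U$ on which $\E(u)\le x\int u^2d\mu$. We often use two facts. Imposing $k$ linear conditions lowers a counting function by at most $k$. Passing from $\SG$ to an $n$-cell multiplies the eigenvalues by $5^n$. For example, they give $0\le\rho^0(5x)-3\rho^0(x)\le3$. Hence $\N(x)=\lim_k3^{-k}\rho^0(5^kx)$ uniformly in $x>0$, and
\begin{equation}\label{N}
\N(5x)=3\N(x),\qquad 0\le\N(x)-\rho^0(x)\le\tfrac32 .
\end{equation}

Let $\phi_-(z)=\frac12(5-\sqrt{25-4z})$ and $\Phi(z)=\frac32\lim_k5^k\phi_-^{(k)}(z)$, where $\phi_-^{(k)}$ is the $k$th iterate. Put
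$$a:=\Phi(5)\approx11.18,\qquad \lambda_1:=5\Phi(2)\approx16.82,\qquad b:=5\Phi(3)\approx27.11 .$$
The following is read off from the list of eigenvalues in \cite{FS} and \cite[Chapter 3]{St1}.

\textbf{Proposition 2.1.} \emph{The Dirichlet eigenvalues of $\SG\setminus V_0$ in $(0,5b]$ are $\lambda_1,5a,5a$. The only Neumann eigenvalue below $b$ is the simple eigenvalue $0$. For $k\ge1$ and $5^ka\le x<5^kb$ we have $\rho^0(x)=\N(x)=3^k$.}

Given $\lambda\in\mathbb R$, write $Q_A(u)=\E_A(u)-\lambda\int_Au^2d\mu$ and $Q=Q_{\SG}$. We call $u$ a \emph{solution} on a cell $P$ if $Q_P(u,v)=0$ for all $v$ vanishing at the corners of $P$. Let $(z_n)_{n\in\mathbb Z}$ be the unique sequence with $z_n=z_{n+1}(5-z_{n+1})$ and $\frac325^nz_n\to\lambda$. Thus $\lambda=5^n\Phi(z)$ implies $z_{n+j}=\phi_-^{(j)}(z)$ for $j\ge0$. The next statement is spectral decimation written as a Schur complement; compare \cite{MT}.

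\textbf{Proposition 2.2.} \emph{Suppose that $z_j\ne2,5$ for $j>n$ and $z_j\neq6$ for $j>n+1$. On an $n$-cell $P$ there is a unique solution $u$ with given corner values $u_0,u_1,u_2$. Its value at the midpoint opposite the $i$th corner is
\begin{equation}\label{ext}
\frac{(4-z_{n+1})(u_{i-1}+u_{i+1})+2u_i}{(2-z_{n+1})(5-z_{n+1})},
\end{equation}
and
\begin{equation}\label{form}
Q_P(u)=c_n\Big(\sum_{i<j}(u_i-u_j)^2-\frac{z_n}2\sum_iu_i^2\Big),\qquad
c_n=\frac1{r_n}\prod_{j>n}\frac{5(6-z_j)}{3(2-z_j)(5-z_j)}.
\end{equation}}

\emph{Proof.} For large $n$, the rescaled problem is a small perturbation of the harmonic one. So it is uniquely solvable, and by symmetry $Q_P(u)$ has the form (\ref{form}) with some coefficients satisfying $c_nr_n\to1$ and $\frac325^nz_n\to\lambda$. Add the forms of the three children of a cell and solve the equations at the midpoints. The determinant of this system is $c_{n+1}^3(2-z_{n+1})(5-z_{n+1})^2$. When it is nonzero we obtain (\ref{ext}), $z_n=z_{n+1}(5-z_{n+1})$, and $c_n=c_{n+1}(6-z_{n+1})/((2-z_{n+1})(5-z_{n+1}))$. Downward induction on $n$ finishes the proof. $\Box$

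A factor of the product in (\ref{form}) lies in $(0,1]$ if $z_j\le0$, and is at least $1$ if $0\le z_j<2$.

We also need two explicit constants. Let $G^0$ be the Green's function of $\SG\setminus V_0$, and let $h_i^0$ be the harmonic function with $h_i^0(q_j)=\delta_{ij}$.

\textbf{Lemma 2.3.} \emph{(1) $G^0(\xi,\xi)+\frac29\sum_ih_i^0(\xi)^2\le\frac13$ for all $\xi\in\SG$.}

\emph{(2) If $\xi,\eta$ lie in an $n$-cell $P$, then $|u(\xi)-u(\eta)|^2\le r_n\E_P(u)$ for all $u\in\F$.}

\emph{Proof.} (1) Let $\Psi(\xi,\eta)=\frac13-G^0(\xi,\eta)-\frac29\sum_ih_i^0(\xi)h_i^0(\eta)$. We claim that $\Psi(p,p)\ge r_n/9$ for $p\in V_n$ and $\Psi(p,q)\ge r_n/3$ for $p\sim_nq$. For $n=0$ these are equalities. On an $n$-cell, the sum of $\Psi$ and the Green's function of the cell is harmonic in each variable. At the midpoints, that Green's function equals $0.18r_n$ on the diagonal and $0.06r_n$ off it, and harmonic extension has weights $\frac25,\frac25,\frac15$. So if the claim holds for $n$, then for distinct midpoints $p,p'$ and a corner $q\sim_{n+1}p$,
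\begin{align*}
\Psi(p,p)&\ge\big(\tfrac{0.36}9+\tfrac{0.64}3-0.18\big)r_n\ge r_{n+1}/9,\\
\Psi(p,p')&\ge\big(\tfrac{0.32}9+\tfrac{0.68}3-0.06\big)r_n\ge r_{n+1}/3,\\
\Psi(p,q)&\ge\big(\tfrac{0.4}9+\tfrac{0.6}3\big)r_n\ge r_{n+1}/3 .
\end{align*}
This proves the claim, and (1) follows by continuity.

(2) Split $u$ into its harmonic part and a part vanishing on $V_0$. This shows that the squared norm of the functional $u\mapsto u(\xi)-u(q_j)$ with respect to $\E$ is
$$G^0(\xi,\xi)+\tfrac13\sum_i(h_i^0(\xi)-\delta_{ij})^2\le\tfrac13+\tfrac19+\tfrac13=\tfrac79 .$$
For $\xi\ne\eta$, take the smallest cell containing both points, of level $l\ge n$. They lie in different children of it. Comparing $u(\xi)$ and $u(\eta)$ with the value at the common corner of these children gives $|u(\xi)-u(\eta)|^2\le2\cdot\frac79r_{l+1}\E_P(u)\le r_n\E_P(u)$. $\Box$

\section{The structure of the remainder}

We collect the results here and postpone the proofs to the later sections.

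\subsection{Arbitrary open sets}

\textbf{Theorem 3.1.} \emph{There is an absolute constant $C>1$ such that for every nonempty open set $U\subset\SG\setminus V_0$ and every $x>0$,}

\emph{(1) $|R_U(y)|\le CM_U(x)$ for all $0<y\le x$;}

\emph{(2) $R_U(y)\ge C^{-1}M_U(x)$ for all $y$ in a subset of $(0,x]$ of Lebesgue measure at least $x/C$.}

Let $d_H=\log3/\log2$. The \emph{upper and lower inner Minkowski dimensions} of $\partial U$ are the upper and lower limits of $d_H-\log\mu(U_t)/\log t$ as $t\to0$.

\textbf{Corollary 3.2.} \emph{Let $U\subset\SG\setminus V_0$ be nonempty and open.}

\emph{(1) For $0\le\gamma<d_H$, we have $R_U(x)=O(x^{\beta\gamma})$ as $x\to\infty$ if and only if $\mu(U_t)=O(t^{d_H-\gamma})$ as $t\to0$. The same holds with $o$ in place of $O$.}

\emph{(2) The upper and lower inner Minkowski dimensions of $\partial U$ are the upper and lower limits of $(\beta\log x)^{-1}\log\sup_{y\le x}|R_U(y)|$ as $x\to\infty$. Both are determined by the spectrum of $U$.}

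\emph{(3) $R_U$ is bounded if and only if $\partial U$ is finite.}

\subsection{Domains cut by a horizontal line}

\textbf{Theorem 3.3.} \emph{There is a number $b'\in(a,b)$ such that for every $k\ge1$,}

\emph{(1) $\rho^\Omega(5^ka)=3^k-2^k$;}

\emph{(2) $\rho^\Omega(x)=\rho^0(x)=3^k$ for $5^kb'\le x<5^kb$.}

Thus $R_\Omega(5^ka)=2^k$, while $R_\Omega=0$ on $[5^kb',5^kb)$. In particular the function $g_2$ in (\ref{conj}) vanishes on $[\log b',\log b)$. Part (1) was predicted from numerical data in \cite[Section 8]{Q}. Part (2) shows that $(5^kb',5^kb)$ contains no eigenvalue of $\Omega$, which proves Conjecture 8.3 of \cite{Q} on gaps in the ratios of consecutive eigenvalues.

For $0<\theta\le1$, write $\theta=\sum_{j\ge1}e_j2^{-j}$ with $e_j\in\{0,1\}$ and infinitely many $e_j$ equal to $1$. Put $k(n)=e_1+\cdots+e_n$, and abbreviate $R_\theta=R_{\Omega_\theta}$ and $M_\theta=M_{\Omega_\theta}$.

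\textbf{Theorem 3.4.} \emph{Let $0<\theta\le1$.}

\emph{(1) If $k(n)\ge1$ and $5^n\le x<5^{n+1}$, then $\sup_{y\le x}|R_\theta(y)|\asymp M_\theta(x)\asymp2^{k(n)}$, with absolute constants.}

\emph{(2) There exist $\kappa\in\mathbb R$ and a periodic function $\psi\not\equiv0$ with
\begin{equation}\label{two}
R_\theta(x)=\psi(\log x)x^\kappa+o(x^\kappa)\quad\mbox{as }x\to\infty
\end{equation}
if and only if $\theta$ is rational.}

\emph{(3) If the block $0101$ occurs infinitely often among the digits $e_j$, as it does for $\theta=2/3$ and for almost every $\theta$, then
$$\liminf_{x\to\infty}\frac{R_\theta(x)}{M_\theta(x)}<0<\limsup_{x\to\infty}\frac{R_\theta(x)}{M_\theta(x)}.$$}

For rational $\theta$, the existence of the expansion in (2) belongs to the theory of \cite{GQ}. What we add is that $\psi\not\equiv0$ for every such $\theta$, and the converse.

\textbf{Remark.} \emph{The boundary of $\Omega_\theta$ is covered by $2^{k(n)}+1$ cells of level $n$. Choose $\theta$ with $\liminf k(n)/n=0$ and $\limsup k(n)/n=1$. Then the boundary has Hausdorff dimension $0$, but by (1) the remainder is not $O(x^\kappa)$ for any $\kappa<\beta$. So Berry's original exponent is wrong on $\SG$ too.}

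We prove Theorem 3.1(1) in Section 4, Theorem 3.1(2) and Corollary 3.2 in Section 6, and Theorems 3.3 and 3.4 in Section 7.

\section{The upper bound}

Fix $U$ and write $M=M_U$. For an $m$-cell $P$, let $P^*$ be the union of the $m$-cells that meet $P$. There are at most four of them, and $P^*$ contains every point within distance $2^{-m}$ of $P$. For $m\ge0$ put
$$W_m:=3^m\sum\{\mu(P\cap U): P\mbox{ is an $m$-cell and }P^*\not\subset U\}.$$

\textbf{Lemma 4.1.} \emph{We have $M(5^m)\le W_m\le36M(5^n)$ for $0\le m\le n$. Moreover,
\begin{equation}\label{mono}
\tfrac1{324}M(y)\le M(x)\le(x/y)^\alpha M(y)\qquad\mbox{for }0<y\le x .
\end{equation}}

\emph{Proof.} Since $M(5^m)=3^m\mu(U_{2^{-m}})$, the first inequality is clear. For the second, let $P^*\not\subset U$. We claim that
$$3^m\mu(P\cap U)\le9\cdot3^n\mu(P^*\cap U_{2^{-n}}).$$
This is obvious if $P\cap U\subset U_{2^{-n}}$. Otherwise the connected set $P^*$ contains a point at distance exactly $2^{-n-1}$ from $\SG\setminus U$. An $(n+2)$-cell of $P^*$ containing that point lies in $U_{2^{-n}}$, so the right side is at least $1$. Summing the claim over $P$ gives $W_m\le36M(5^n)$.

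The right inequality in (\ref{mono}) holds because $U_t$ increases with $t$. If $1\le y\le x$, choose $m\le n$ with $5^m\le y<5^{m+1}$ and $5^{n-1}<x\le5^n$. Then $M(y)\le3M(5^m)\le108M(5^n)\le324M(x)$. The case $y<1$ follows, since $M(y)=y^\alpha\mu(U)$ increases on $(0,1]$. $\Box$

For a finite union of cells $A$, let $N_A$ be the counting function of $\E_A$ with no boundary condition. Bracketing with all maximal cells of $A$ would cost an error at every scale, and could produce a logarithm. The next lemma avoids this by grouping nested cells together.

\textbf{Lemma 4.2.} \emph{Let $A\ne\SG$ be a union of $m$-cells, and let $S$ be the set of points shared by an $m$-cell in $A$ and an $m$-cell not in $A$. Then $|N_A(x)-\mu(A)\N(x)|\le120\,\sharp S$ for all $x>0$.}

\emph{Proof.} We may assume $A\neq\emptyset$. Write $E(A)=N_A(x)-\mu(A)\N(x)$. If two unions of cells $A_1,A_2$ have exactly $k$ common points, then
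\begin{equation}\label{add}
0\le E(A_1)+E(A_2)-E(A_1\cup A_2)\le k .
\end{equation}
By (\ref{N}), $|E|\le3$ for a cell. Call the closure of $P\setminus P'$ a \emph{ring} when $P'\subsetneq P$ are cells. By (\ref{add}), $|E|\le9$ for a ring.

Call a cell \emph{black} if it lies in $A$, \emph{white} if it meets $A$ in a finite set, and \emph{mixed} otherwise. The mixed cells form a finite tree with root $\SG$. Call a mixed cell \emph{special} if one of its midpoints belongs to $S$, or if it has at least two mixed children. There are at most $\sharp S$ cells of the first kind, and they include all leaves of the tree. Hence there are at most $2\sharp S$ special cells.

The remaining mixed cells form at most $2\sharp S$ maximal chains $P_1\supset\cdots\supset P_l$. Here $P_{i+1}$ is the only mixed child of $P_i$, and the only mixed child $P'$ of $P_l$ is special. No midpoint of $P_i$ lies in $S$, so its two unmixed children have the same color. For $i<l$, two corners of $P_{i+1}$ are midpoints of $P_i$, and at least one of them lies in an unmixed child of $P_{i+1}$. So the color does not depend on $i$, and the ring between $P_1$ and $P'$ has a single color.

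It follows that $A$ is a union of at most $2\sharp S$ rings and at most $6\sharp S$ children of special cells. Each of these pieces meets the others in at most $6$ points. By (\ref{add}), $|E(A)|\le(9+6)\cdot8\,\sharp S$. $\Box$

\emph{Proof of Theorem 3.1(1).} By (\ref{mono}) it is enough to treat $y=x$. If $u$ vanishes at some point of an $m$-cell $P$, then Lemma 2.3(2) gives
\begin{equation}\label{poinc}
\E_P(u)\ge5^m\int_Pu^2d\mu .
\end{equation}
Taking $m=0$, we see that for $x<1$ we have $\rho^U(x)=0$, and then $R_U(x)=\mu(U)\N(x)\le(\sup g)M(x)$.

Now let $5^{m-1}\le x<5^m$ with $m\ge1$. Let $A$ be the union of the $m$-cells contained in $U$, and let $S$ be as in Lemma 4.2. Every $u\in\F_U$ satisfies (\ref{poinc}) on each of the other $m$-cells, so $\rho^U(x)\le N_A(x)$. A function on $A$ that vanishes on $S$ extends by zero to an element of $\F_U$, so $\rho^U(x)\ge N_A(x)-\sharp S$. Also $\sharp S\le3W_m$ and $3^m\mu(U\setminus A)\le W_m$, while $\N(x)\le\N(5^ma)=3^m$. By Lemmas 4.2 and 4.1,
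$$|R_U(x)|\le121\,\sharp S+W_m\le364W_m\le364\cdot108\,M(x).\quad\Box$$

\section{The resolvent kernel}

In this section we fix $m\in\mathbb Z$ and put $s=s_m:=-5^m\Phi(-2)$, so that $0<s\le3\cdot5^m$. We apply Proposition 2.2 with $\lambda=-s$ and write $w_n=-z_n>0$. Then $0<c_n\le r_n^{-1}$, and with $w=w_{n+1}$,
\begin{equation}\label{rec}
w_n=w(5+w),\qquad 4+w_n=(1+w)(4+w),\qquad \frac{c_{n+1}}{c_n}=\frac{(2+w)(5+w)}{6+w}.
\end{equation}
Consequently $(4+w_n)c_n$ increases with $n$, and $w_nc_n$ decreases with $n$. Our choice of $s$ gives
\begin{gather*}
w_{m-1}=14,\quad w_m=2,\quad w_{m+1}=0.372281\ldots,\quad w_{m+2}=0.073379\ldots,\\
c_{m+1}/c_m=2,\qquad c_{m+2}/c_{m+1}=1.7319\ldots .
\end{gather*}

As in \cite{St2}, it is convenient to work on a space without boundary. Take an integer $J>|m|+1$, and let $X$ consist of two copies of $F_0^{-J}(\SG)$ glued at their corners. We regard $\SG$ as a $0$-cell of $X$, and extend $\mu$, $\E$ and the vocabulary of cells to $X$ by scaling. In this section and the next, $V_n$ denotes the vertices of level $n$ in $X$, and $n>-J$. Every vertex of $V_n$ has four neighbors. Two distinct vertices have at most two common neighbors, and two neighbors have at least one.

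Let $G(\xi,\eta)$ be the reproducing kernel of the form $\E(u)+s\int u^2d\mu$ on $X$. It is continuous, symmetric and nonnegative. Put
$$\overline G:=\frac1{\mu(X)}\int_XG(\xi,\xi)\,d\mu(\xi),\qquad G_*:=\max_{\xi\in X}G(\xi,\xi).$$
Let $P$ be an $n$-cell with corners $p_0,p_1,p_2$. Let $h_i$ be the solution on $P$ with $h_i(p_j)=\delta_{ij}$, and put $H_P=h_0+h_1+h_2$. Let $G^P\ge0$ be the reproducing kernel of the same form on the functions vanishing outside $P\setminus\{p_0,p_1,p_2\}$. Orthogonal projection onto these functions gives
\begin{equation}\label{dec}
G(\xi,\eta)=G^P(\xi,\eta)+\sum_ih_i(\xi)G(p_i,\eta),\qquad \xi\in P,\ \eta\in X.
\end{equation}
Recursions based on this decomposition were used for the Green's function in \cite{KSS} and for the resolvent in \cite{IPRRS}. Identifying $P$ with $\SG$, we have $0\le h_i\le h_i^0$ by the maximum principle, and $G^P(\xi,\xi)\le r_nG^0(\xi,\xi)$ since $s>0$.

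By (\ref{form}), the restriction $\gamma_n$ of $c_nG$ to $V_n\times V_n$ is the matrix
\begin{equation}\label{gam}
\gamma_n=(4+w_n-\mathsf A_n)^{-1},
\end{equation}
where $\mathsf A_n$ is the adjacency matrix. Let $d_n^-$ and $d_n^+$ be the least and greatest diagonal entries of $\gamma_n$. Let $o_n^-$ and $o_n^+$ be the least and greatest of the entries $\gamma_n(p,q)$ with $p\sim_nq$, and put $\delta_n:=o_n^+-o_n^-$.

\textbf{Lemma 5.1.} \emph{(1) $d_n^+-d_n^-\le\delta_n$ and $o_n^-\ge\frac1{(3+w_n)(4+w_n)}$.}

\emph{(2) If $p$ is a corner of an $n$-cell $P$ and $\eta\in P$, then $c_nG(p,\eta)\ge o_n^-$.}

\emph{(3) If $n\le m-1$, then $\delta_n\le\frac{12}7(4+w_n)^{-3}$.}

\emph{Proof.} (1) The diagonal equations in (\ref{gam}) read
\begin{equation}\label{diag}
(4+w_n)\gamma_n(p,p)=1+\sum_{q\sim_np}\gamma_n(p,q).
\end{equation}
They give the first inequality, and also $d_n^-\ge(4+w_n)^{-1}$. The equation for a pair of neighbors gives $(4+w_n)o_n^-\ge d_n^-+o_n^-$, and the second inequality follows.

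(2) By (\ref{ext}), the solution with corner values $(1+w_n/2,1,1)$ has the values $(1,1+w_{n+1}/2,1+w_{n+1}/2)$ at the opposite midpoints. So on each child its corner values are at least $(1+w_{n+1}/2,1,1)$, in some order. By induction and continuity, this solution is at least $1$ on $P$. Since $c_nG(p,\cdot)$ is a solution on $P$, it remains to show that $\gamma_n(p,p)\ge(1+w_n/2)o_n^-$. The rows of $\gamma_n$ sum to $1/w_n$, so $1\ge w_n(\gamma_n(p,p)+4o_n^-)$. Inserting this in (\ref{diag}) gives $\gamma_n(p,p)\ge(1+w_n)o_n^-$.

(3) Let $t=(4+w_n)^{-1}$, so that $\gamma_n=\sum_{k\ge0}t^{k+1}\mathsf A_n^k$. For neighbors $p,q$ we have $1\le\mathsf A_n^2(p,q)\le2$. Every entry of $\mathsf A_n^3$ is at most $4+2+2+2=10$, so every entry of $\mathsf A_n^k$ is at most $10\cdot4^{k-3}$ for $k\ge3$. Hence
\begin{equation}\label{walk}
t^2+t^3\le o_n^-\le o_n^+\le t^2+(2+10/w_n)t^3 .
\end{equation}
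Since $w_n\ge14$, this proves (3). $\Box$

\textbf{Lemma 5.2.} \emph{The bounds in Table 5.1 hold.}

\begin{center}
\begin{tabular}{c|cccc}
\hline
$n$ & $d_n^-\ge$ & $d_n^+\le$ & $o_n^-\ge$ & $o_n^+\le$\\
\hline
$m-1$ & 0.05627 & 0.05635 & 0.00325 & 0.00356\\
$m$ & 0.1969 & 0.1996 & 0.0454 & 0.0530\\
$m+1$ & 0.393 & 0.417 & 0.180 & 0.220\\
$m+2$ & 0.680 & 0.762 & 0.443 & 0.552\\
\hline
\end{tabular}

\smallskip
\textbf{Table 5.1.} {\small Bounds for the entries of $\gamma_n$.}
\end{center}

\emph{Proof.} The first row follows from (\ref{walk}) and (\ref{diag}) with $t=1/18$. To pass from $n$ to $n+1$, put $\omega=4+w_{n+1}$ and $D=(\omega-2)(\omega+1)$. Then $c_{n+1}/c_n=D/(\omega+2)$, and the weights in (\ref{ext}) are $\omega/D,\omega/D,2/D$. On the midpoints of an $n$-cell $P$, the matrix $c_{n+1}G^P$ is the inverse of the $3\times3$ matrix with $\omega$ on the diagonal and $-1$ elsewhere. So it has diagonal entries $(\omega-1)/D$ and off-diagonal entries $1/D$.

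Suppose for a moment that $\gamma_n$, restricted to the corners of $P$, equals $d$ on the diagonal and $o$ off it. Then (\ref{dec}) gives, for distinct midpoints $p,p'$ and a corner $q\sim_{n+1}p$,
\begin{equation}\label{step}
\begin{split}
\gamma_{n+1}(q,q)&=\frac{Dd}{\omega+2},\qquad\qquad \gamma_{n+1}(q,p)=\frac{\omega d}{\omega+2}+o,\\
\gamma_{n+1}(p,p)&=\frac{\omega-1}D+\frac{(2\omega^2+4)d+(2\omega^2+8\omega)o}{D(\omega+2)},\\
\gamma_{n+1}(p,p')&=\frac1D+\frac{(\omega^2+4\omega)d+(3\omega^2+4\omega+4)o}{D(\omega+2)}.
\end{split}
\end{equation}
In general, since all weights are positive, these expressions are lower bounds when $(d,o)=(d_n^-,o_n^-)$ and upper bounds when $(d,o)=(d_n^+,o_n^+)$. Substituting the first three rows of the table in turn gives the following ranges, rounded outward.
\begin{center}
{\small
\begin{tabular}{c|cccc}
\hline
$n+1$ & $(q,q)$ & $(p,p)$ & $(q,p)$ & $(p,p')$\\
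\hline
$m$ & $[0.1969,0.1973]$ & $[0.1994,0.1996]$ & $[0.0454,0.0459]$ & $[0.0527,0.0530]$\\
$m+1$ & $[0.393,0.400]$ & $[0.407,0.417]$ & $[0.180,0.190]$ & $[0.211,0.220]$\\
$m+2$ & $[0.680,0.723]$ & $[0.706,0.762]$ & $[0.443,0.500]$ & $[0.494,0.552]$\\
\hline
\end{tabular}}
\end{center}
These give the last three rows. $\Box$

\textbf{Lemma 5.3.} \emph{We have $0.68\le c_{m+2}\overline G\le c_{m+2}G_*\le0.886$. Consequently $c_{m+1}G_*\le0.512$, $c_mG_*\le0.256$, and $(4+w_n)c_nG_*\le1.536$ for all $n\le m$.}

\emph{Proof.} Apply (\ref{dec}) in both variables on an $(m+2)$-cell. By Table 5.1 and Lemma 2.3(1),
$$c_{m+2}G(\xi,\xi)\le G^0(\xi,\xi)+0.552+0.21\sum_ih_i^0(\xi)^2\le0.552+\tfrac13<0.886 .$$
The stated consequences follow from (\ref{rec}).

For the lower bound, let $\bar d$ and $\bar o$ be the averages of $\gamma_n$ over the vertices and over the edges of level $n$. By (\ref{diag}), $4\bar o=(4+w_n)\bar d-1$. Each vertex lies in two $n$-cells and each edge in one. So the averages of the diagonal of $\gamma_{n+1}$ over $V_{n+1}\setminus V_n$ and over $V_n$ are given by the formulas for $\gamma_{n+1}(p,p)$ and $\gamma_{n+1}(q,q)$ in (\ref{step}), evaluated at $(\bar d,\bar o)$. With $w=w_{n+1}$, the first minus the second is
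$$\frac{(4+6w+w^2)-(8+6w+w^2)\,w_n\bar d}{2D(6+w)} .$$
For $n\ge m+2$ this is positive, because $w_n\bar d\le w_nc_nG_*\le0.886\,w_{m+2}<\frac12$. Thus the average of $G(p,p)$ over $V_n$ increases for $n\ge m+2$. It tends to $\overline G$, and hence $c_{m+2}\overline G\ge d_{m+2}^-\ge0.68$. $\Box$

The next lemma bounds what a cell can gain from the oscillation of the diagonal.

\textbf{Lemma 5.4.} \emph{If $T$ is a child of an $n$-cell $P$, then
$$\int_T\big(G(\xi,\xi)-\overline G\big)d\mu\le\frac{\delta_n}{c_n}\int_TH_P^2\,d\mu .$$}

\emph{Proof.} On each $n$-cell $P$ define
$$\Theta(\xi)=G^P(\xi,\xi)+c_n^{-1}\Big(d_n^-\sum_ih_i(\xi)^2+o_n^-\sum_{i\ne j}h_i(\xi)h_j(\xi)\Big).$$
By (\ref{dec}) and Lemma 5.1(1), $\Theta(\xi)\le G(\xi,\xi)\le\Theta(\xi)+\delta_nc_n^{-1}H_P(\xi)^2$. The function $\Theta$ is the same on every $n$-cell and is invariant under the rotations of the cell. Therefore its mean over $T$ equals its mean over $X$, which is at most $\overline G$. $\Box$

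\section{The lower bound}

We keep the notation of Section 5. Let $G^U$ be the reproducing kernel of $\E(u)+s\int u^2d\mu$ on $\F_U$. Since $U\cap V_0=\emptyset$, the functions in $\F_U$ extend by zero to $X$. If $\eta\notin U$, then $G(\cdot,\eta)$ is orthogonal to $\F_U$, and Bessel's inequality gives
\begin{equation}\label{loss}
G(\xi,\xi)-G^U(\xi,\xi)\ge\frac{G(\xi,\eta)^2}{G(\eta,\eta)}\ge\frac{G(\xi,\eta)^2}{G_*}.
\end{equation}
The following is our substitute for Kac's inequality.

\textbf{Proposition 6.1.} \emph{For every open set $U\subset\SG\setminus V_0$,
$$\int_U\big(\overline G-G^U(\xi,\xi)\big)d\mu\ge\frac1{20}\int_U\big(G(\xi,\xi)-G^U(\xi,\xi)\big)d\mu .$$}

\emph{Proof.} The maximal cells contained in $U$ cover $U$ and overlap in a null set. So it suffices to prove the inequality with the integrals taken over one such cell $T$. In this form it is equivalent to
\begin{equation}\label{goal}
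\int_T\big(G(\xi,\xi)-\overline G\big)d\mu\le0.95\int_T\big(G(\xi,\xi)-G^U(\xi,\xi)\big)d\mu .
\end{equation}
Let $P$ be the parent of $T$ and let $n\ge0$ be the level of $P$. By maximality, $P$ contains a point $\eta\notin U$.

\emph{Case 1: $n\ge m+3$.} By Lemma 2.3(2), $G^U(\xi,\xi)\le r_n\le0.6/c_{m+2}$ on $T$. By Lemma 5.3, $\overline G-G^U(\xi,\xi)\ge0.08/c_{m+2}\ge G_*/20$, which is enough.

\emph{Case 2: $m\le n\le m+2$.} By (\ref{dec}) and Lemma 5.1(2), $G(\xi,\eta)\ge H_P(\xi)o_n^-/c_n$ for $\xi\in P$. In view of (\ref{loss}) and Lemma 5.4, it suffices to check that $\delta_nc_nG_*/(o_n^-)^2\le0.95$. For $n=m,m+1,m+2$, Lemmas 5.2 and 5.3 bound this quotient by
$$\frac{0.0076\cdot0.256}{0.0454^2}<0.944,\qquad\frac{0.04\cdot0.512}{0.18^2}<0.64,\qquad\frac{0.109\cdot0.886}{0.443^2}<0.5 .$$

\emph{Case 3: $n\le m-1$.} Put $w=w_{n+1}\ge2$. The point $\eta$ lies in another child of $P$, which meets $T$ at a point $p$. Let $h$ be the solution on $T$ that equals $1$ at $p$ and $0$ at the other two corners. By (\ref{dec}) on $T$ and Lemma 5.1(2),
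$$G(\xi,\eta)\ge h(\xi)\,o_{n+1}^-/c_{n+1},\qquad\xi\in T.$$
By (\ref{ext}), the corner values of $H_P$ on $T$ are $1,\frac2{2+w},\frac2{2+w}$. The three basic solutions on $T$ have equal $L^2$ norms, so $\|H_P\|_{L^2(T)}\le\frac{6+w}{2+w}\|h\|_{L^2(T)}$. By (\ref{loss}) and Lemma 5.4, the quotient of the two integrals in (\ref{goal}) is therefore at most
$$\frac{\delta_n}{c_n}\Big(\frac{6+w}{2+w}\Big)^2\frac{c_{n+1}^2G_*}{(o_{n+1}^-)^2}.$$
By (\ref{rec}) and Lemmas 5.1 and 5.3, this is at most
$$\frac{12}7\cdot1.536\cdot\frac{5+w}{4+w}\cdot\frac{6+w}{4+w}\cdot\Big(\frac{3+w}{1+w}\Big)^2\cdot\frac1{(1+w)(2+w)} .$$
Each factor containing $w$ is decreasing. At $w=2$ the product is $\frac{12}7\cdot1.536\cdot\frac{1400}{3888}<0.949$. $\Box$

\textbf{Lemma 6.2.} \emph{There is an absolute constant $\varepsilon>0$ such that for every $U$ and every $s=s_m$, $m\in\mathbb Z$,
$$\int_0^\infty R_U(y)\frac{s\,dy}{(y+s)^2}\ge\varepsilon M_U(s).$$}

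\emph{Proof.} Let $\xi\in U_{2^{-m-7}}$, and let $p$ be a corner of an $(m+2)$-cell containing $\xi$. By Lemmas 5.1(2) and 5.2,
$$G(\xi,\xi)\ge\frac{G(p,\xi)^2}{G(p,p)}\ge\frac{0.443^2}{0.762\,c_{m+2}}\ge\frac{0.257}{c_{m+2}} .$$
On the other hand, $\xi$ and some point outside $U$ lie in equal or adjacent $(m+7)$-cells. So Lemma 2.3(2) gives $G^U(\xi,\xi)\le2r_{m+7}\le0.156/c_{m+2}$. Thus $G(\xi,\xi)-G^U(\xi,\xi)\ge r_{m+2}/10$. The same difference is nonnegative on the rest of $U$, and Proposition 6.1 yields
\begin{equation}\label{tr}
\mu(U)\overline G-\int_UG^U(\xi,\xi)\,d\mu\ge\frac{r_{m+2}}{200}\,\mu(U_{2^{-m-7}}).
\end{equation}

Expanding in eigenfunctions, we have $\int_UG^U(\xi,\xi)d\mu=\int_0^\infty\rho^U(y)(y+s)^{-2}dy$, and likewise on $X$. By (\ref{N}), the counting function of $X$ differs from $\mu(X)\N$ by at most $3$. Hence $\overline G\to\int_0^\infty\N(y)(y+s)^{-2}dy$ as $J\to\infty$, and the left side of (\ref{tr}) tends to $\int_0^\infty R_U(y)(y+s)^{-2}dy$. The right side, multiplied by $s$, is a positive absolute constant times $M_U(5^{m+7})$. Since $s\le5^{m+7}$, the lemma follows from (\ref{mono}). $\Box$

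\emph{Proof of Theorem 3.1(2).} Let $C_1$ be the constant obtained in part (1). Choose $B\ge1$ so that $C_1\int_B^\infty t^{\alpha-2}dt\le\varepsilon/4$, which is possible because $\alpha<1$. Given $x>0$, choose $s=s_m$ with $Bs\le x<5Bs$, and let
$$I=\{y\in(0,x]:R_U(y)\ge\varepsilon M_U(s)/4\}.$$
Split the integral in Lemma 6.2 into three parts. For $y>x$ we have $|R_U(y)|\le C_1(y/s)^\alpha M_U(s)$ by (\ref{mono}), so this range contributes at most $\varepsilon M_U(s)/4$. The set $(0,x]\setminus I$ also contributes at most $\varepsilon M_U(s)/4$, since the weight has total mass $1$. The set $I$ contributes at most $C_1M_U(x)|I|/s$. Finally, $M_U(s)\ge(5B)^{-\alpha}M_U(x)$ by (\ref{mono}). Therefore
$$|I|\ge\frac{\varepsilon\, x}{2C_1(5B)^{1+\alpha}},\qquad\mbox{and}\qquad R_U(y)\ge\frac{\varepsilon M_U(x)}{4(5B)^\alpha}\quad\mbox{for }y\in I.\quad\Box$$

\emph{Proof of Corollary 3.2.} By Theorem 3.1,
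$$C^{-1}\sup_{y\le x}|R_U(y)|\le M_U(x)\le\frac{C^2}x\int_0^x|R_U(y)|\,dy .$$
Since $\alpha=\beta d_H$, this gives (1) and the formulas in (2). Also $\mu(U_t)\to0$ as $t\to0$, so $\rho^U(x)/\N(x)\to\mu(U)$. Hence the spectrum determines $R_U$.

If $\partial U$ is finite, then $U_{2^{-n}}$ is covered by a bounded number of $n$-cells, so $M_U$ is bounded. If $\partial U$ contains $k$ points, choose disjoint connected neighborhoods of them that are finite unions of cells. As in the proof of Lemma 4.1, for large $n$ each neighborhood contains an $(n+2)$-cell lying in $U_{2^{-n}}$. Thus $M_U(5^n)\ge k/9$, and (3) follows. $\Box$

\section{The domains $\Omega_\theta$}

We list the corner values of a cell beginning with the top corner. By (\ref{form}), on an $n$-cell the solutions with corner values $(u,t,t)$ and $(0,t,-t)$ have $Q_P$ equal to
\begin{equation}\label{sym}
c_n\big((2-\tfrac{z_n}2)u^2-4ut+(2-z_n)t^2\big)\qquad\mbox{and}\qquad c_n(6-z_n)t^2
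\end{equation}
respectively. We build trial functions from the bottom up. Suppose that $c_n>0$, and that below each bottom corner of the cell we have a function with value $1$ at that corner, whose contribution to $Q$ is at most $\sigma c_n$. Assume $2-z_n+2\sigma>0$. Multiply both functions by $t=2/(2-z_n+2\sigma)$ and join them to the solution with corner values $(1,t,t)$. The resulting function has top value $1$, and its contribution to $Q$ is at most
\begin{equation}\label{up}
c_n\Lambda(z_n,\sigma),\qquad\Lambda(z,\sigma):=2-\frac z2-\frac4{2-z+2\sigma}.
\end{equation}

As a starting point we use the harmonic function $v$ on $\Omega$ with $v(q_0)=1$ and $v|_L=0$; see \cite{OS}. It takes the value $(3/10)^j$ at the top corners of the $2^j$ cells of level $j$ along $L$, so
$$\E(v)=\sum_{j\ge0}2^j\Big(\frac53\Big)^{j+1}\cdot2\Big(\frac7{10}\Big)^2\Big(\frac3{10}\Big)^{2j}=\frac73 .$$
For $\lambda>0$, a copy of $v$ in a $j$-cell along $L$ therefore contributes at most $\frac73r_j^{-1}$ to $Q$.

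\emph{Proof of Theorem 3.3.} Imposing the Dirichlet condition on $V_1$ gives
\begin{equation}\label{super}
\rho^\Omega(5x)\ge\rho^0(x)+2\rho^\Omega(x).
\end{equation}

(1) First take $\lambda=5a$. Then $z_1=5$ and $z_2=\phi_-(5)=1.3819\ldots$, and (\ref{form}) gives $c_1r_1>3$. Consider the solution with corner values $(0,1,1)$ on $F_0(\SG)$, continued by copies of $v$ in the other two $1$-cells. It has $Q\le-3c_1+\frac{14}3r_1^{-1}<0$. Hence $\rho^\Omega(5a)\ge1$. By (\ref{super}), Proposition 2.1 and induction, $\rho^\Omega(5^ka)\ge3^k-2^k$.

Next take $\lambda=a$, so that $z:=z_1=\phi_-(5)$ and $c_1>0$. We claim that $Q$ is positive definite on $\{u\in\F:u|_L=0\}$. Since $a<5\lambda_1$, it is positive definite on the functions vanishing on $V_1$. So it suffices to consider functions that are solutions on each $1$-cell and vanish on $V_1\cap L$. By (\ref{sym}), their symmetric and skew-symmetric parts give the forms
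$$c_1\big((2-\tfrac z2)u^2-4ut+(6-2z)t^2\big)\qquad\mbox{and}\qquad c_1(10-2z)t^2 .$$
Both are positive definite, because $(4-z)(3-z)=2+\sqrt5>4$. This proves the claim.

Now decouple all $k$-cells. By the claim, the $2^k$ cells along $L$ have no eigenvalue in $[0,5^ka]$. By Proposition 2.1, each of the others has at most one. Hence $\rho^\Omega(5^ka)\le3^k-2^k$.

(2) Take $\lambda=5b$. Then $z_1=6$, $z_2=3$ and $z_3=\phi_-(3)=0.69722\ldots$, and
\begin{equation}\label{cs}
c_2>0,\qquad c_1=-\tfrac32c_2,\qquad r_3^{-1}\le c_3\le1.058\,c_2 .
\end{equation}
Start with copies of $v$ in the $3$-cells along $L$, and apply (\ref{up}) twice. On a $2$-cell along $L$ we obtain a function with top value $1$ that contributes at most
$$c_3\Lambda(z_3,\tfrac73)\le0.982\,c_3\le1.04\,c_2 .$$
On a $1$-cell along $L$ we then obtain a function $v'$ with top value $1$, vanishing on $L$, that contributes at most $c_2\Lambda(3,1.04)\le-3.2c_2$.

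Consider three elements of $\F_\Omega$. The first two are the solutions on $F_0(\SG)$ with corner values $(0,1,1)$ and $(0,1,-1)$, continued by copies of $\pm v'$. By (\ref{sym}) and (\ref{cs}), they have $Q\le(6-6.4)c_2<0$ and $Q\le-6.4c_2<0$. The third is the Dirichlet ground state of $F_0(\SG)$. It has $Q<0$ because $5\lambda_1<5b$. The three functions are mutually $Q$-orthogonal, by symmetry and by the definition of a solution. Hence the third eigenvalue of $\Omega$, which we call $5b'$, is less than $5b$. By (1), $b'>a$.

By (\ref{super}), Proposition 2.1 and induction, $\rho^\Omega(x)\ge3^k$ for $5^kb'\le x<5^kb$. On the same interval $\rho^\Omega(x)\le\rho^0(x)=3^k$. $\Box$

We turn to general $\theta$. Let $k(n)\ge1$, and put $\theta_n=\sum_{j\ge1}e_{n+j}2^{-j}\in(0,1]$. The points of depth at most $\sum_{j\le n}e_j2^{-j}$ form a union of $n$-cells. We call these the \emph{upper cells}, and denote their number by $Z_n$. Apart from the point $q_0$, they lie in $\Omega_\theta$. The next row consists of $2^{k(n)}$ cells of level $n$, which we call the \emph{cut cells}. Each cut cell is attached to an upper cell at its own top corner, and meets $\Omega_\theta$ in a copy of $\Omega_{\theta_n}\cup\{q_0\}$.

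These facts follow by induction on $n$. If $e_{n+1}=0$, each cut cell is replaced by its top child. If $e_{n+1}=1$, its top child becomes an upper cell and its other two children become cut cells. In particular,
\begin{equation}\label{Z}
Z_{n+1}=3Z_n+2^{k(n+1)}-2^{k(n)},\qquad 3^n\mu(\Omega_\theta)=Z_n+2^{k(n)}\mu(\Omega_{\theta_n}).
\end{equation}

We will use the energy $\lambda=5^{n+1}b$. There $z_{n+2}=3$ and $z_{n+1}=6$, so $c_n=0$. Thus
\begin{equation}\label{free}
Q_P(u,\cdot)=0\quad\mbox{for every solution $u$ on an $n$-cell $P$.}
\end{equation}
The next lemma shows that the jumps of the remainder at these energies record the digits of $\theta$.

\textbf{Lemma 7.1.} \emph{Let $\theta$ be irrational. For all large $n$, the jump of $R_\theta$ at $5^{n+1}b$ is
$$j_n=\tfrac32\big(3^n\mu(\Omega_\theta)-Z_n\big)+\tfrac12\big(2^{k(n)}+1\big).$$
In particular $j_n\ge2^{k(n)-1}$ and $3j_n-j_{n+1}=2^{k(n+1)}+1$.}

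\emph{Proof.} For $0<\tau\le1$, let $\nu_i(\tau)$ be the $i$th eigenvalue of $\E$ on the functions in $\F$ that vanish at all points of depth at least $\tau$. No condition is imposed at $q_0$. We first show that the set
$$Y=\{\tau:\nu_i(\tau)=5b\mbox{ for some }i\}$$
is finite. Since $\nu_i(\tau)$ is at least the $i$th Neumann eigenvalue of $\SG$, only finitely many $i$ can occur. So it suffices to exclude $\nu_i(\tau)=\nu_i(\tau')=5b$ with $\tau<\tau'$.

Suppose this happens. In the span of the first $i$ eigenfunctions for $\tau$, choose $u\ne0$ orthogonal to the first $i-1$ eigenfunctions for $\tau'$. Its Rayleigh quotient is at most $5b$, so it is a $5b$-eigenfunction for $\tau'$. It vanishes at depth at least $\tau$, so by the locality of $\E$ it is a solution on all of $\SG$ with $\lambda=5b$. Now $u(q_1)=u(q_2)=0$, and (\ref{ext}) with $z_1=6$ shows that the value of $u$ at the middle of $L$ is $u(q_0)/2$. Hence $u(q_0)=0$, and so $u=0$ by uniqueness. This contradiction shows that $Y$ is finite.

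Since $\theta$ is irrational, the numbers $\theta_n$ are distinct. So $\theta_n\notin Y$ for large $n$. Let $u$ be an eigenfunction of $\Omega_\theta$ with eigenvalue $5^{n+1}b$. It is a solution on each upper cell. By (\ref{free}), its restriction to each cut cell satisfies the eigenvalue equation with no condition at the top corner. As $\theta_n\notin Y$, this restriction is zero. Conversely, by (\ref{free}), arbitrary values at the vertices shared by two upper cells extend to an eigenfunction. The multiplicity of $5^{n+1}b$ is therefore the number of such vertices, which is $\frac12(3Z_n-2^{k(n)}-1)$.

In the same way $\rho^0$ jumps by $\frac12(3^{n+1}-3)$ at $5^{n+1}b$. So by (\ref{N}), $\N$ jumps by $\frac123^{n+1}$. This gives the formula for $j_n$, and the last two assertions follow from (\ref{Z}). $\Box$

\emph{Proof of Theorem 3.4.} (1) A cell contributing to $W_n$ is equal or adjacent to a cut cell or to the cell containing $q_0$. At least $2^{k(n)-1}$ upper cells touch a cut cell, and each of them contributes $1$. Hence $2^{k(n)-1}\le W_n\le4(2^{k(n)}+1)$. Now apply Lemma 4.1 and Theorem 3.1.

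(2) Let $\theta$ be rational. We recall the renewal argument for completeness. For some $n$, the digits of $\tau=\theta_n$ are periodic, say with period $p$ and with $l\ge1$ ones in each period. Imposing the Dirichlet condition on $V_n$ and on $V_p$ respectively, and using (\ref{N}), we get
$$R_\theta(5^nx)=2^{k(n)}R_\tau(x)+O(1),\qquad R_\tau(5^px)=2^lR_\tau(x)+O(1).$$
Hence $\lim_i2^{-li}R_\tau(5^{pi}x)$ exists and differs from $R_\tau(x)$ by $O(1)$. This gives (\ref{two}) with $\kappa=l\beta/p$, with period $p\log5$, and with error $O(1)$. By (1), $R_\theta$ is unbounded, so $\psi\not\equiv0$.

Conversely, suppose that (\ref{two}) holds with $\theta$ irrational and with $\psi\not\equiv0$ of period $\ell$. The function $\varphi(t)=e^{-\kappa t}R_\theta(e^t)$ has one-sided limits everywhere, and $\varphi(t+i\ell)\to\psi(t)$ uniformly for $t\ge0$ as $i\to\infty$. So $\psi$ also has one-sided limits everywhere. It is therefore bounded, and in each period it has only finitely many jumps larger than a given positive number.

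Since $R_\theta$ is unbounded, $\kappa>0$ and $\sup_{y\le x}|R_\theta(y)|\asymp x^\kappa$ for large $x$. By (1),
\begin{equation}\label{size}
2^{k(n)}\asymp5^{n\kappa}.
\end{equation}
Let $t_n=\log(5^{n+1}b)$. The jump of $\psi$ at $t_n$ is $e^{-\kappa t_n}j_n+o(1)$. By Lemma 7.1 and (\ref{size}), it is bounded away from zero for large $n$. Hence the $t_n$ take only finitely many values modulo $\ell$, and $p\log5\in\ell\mathbb Z$ for some integer $p\ge1$.

It follows that $5^{-n\kappa}j_n$ converges as $n\to\infty$ in each residue class modulo $p$. By the last identity of Lemma 7.1, so does $5^{-n\kappa}2^{k(n)}$, and the limits are positive by (\ref{size}). Thus the integers $k(n+p)-k(n)$ converge, so they are eventually constant. This means that $e_{n+p}=e_n$ for large $n$, which contradicts the irrationality of $\theta$.

(3) The upper limit is positive by Theorem 3.1(2) and (\ref{mono}). For the lower limit, let $k(n)\ge1$ and $(e_{n+1},\dots,e_{n+4})=(0,1,0,1)$, and take $\lambda=5^{n+1}b$. Inside each cut cell, $\Omega_\theta$ contains the top $(n+2)$-cell and the two $(n+4)$-cells attached below it. On each of the latter, take the solution with corner values $(1,0,0)$. By (\ref{sym}) and the rescaled form of (\ref{cs}), it contributes at most $2c_{n+4}\le\frac{10}3c_{n+3}\le4c_{n+2}$ to $Q$. Since $\Lambda(3,4)=\frac12-\frac47<0$, (\ref{up}) gives a function on the cut cell with top value $1$ and negative contribution.

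Extend this function by solutions on the upper cells, with value $0$ at all other points of $V_n$, and by zero elsewhere. By (\ref{free}), this adds nothing to $Q$. We obtain $2^{k(n)}$ mutually $Q$-orthogonal functions with $Q<0$. By Proposition 2.1, each upper cell also carries three Dirichlet eigenfunctions with eigenvalue below $\lambda$, and these are $Q$-orthogonal to the functions just built. Hence $\rho^{\Omega_\theta}(x)\ge3Z_n+2^{k(n)}$ for $x$ slightly less than $\lambda$.

For such $x$ we have $\N(x)=3^{n+1}$. Moreover $\theta_n\le\frac38$, so $\mu(\Omega_{\theta_n})\le\frac5{27}$. By (\ref{Z}),
$$R_\theta(x)\le3Z_n+\tfrac59\,2^{k(n)}-3Z_n-2^{k(n)}=-\tfrac49\,2^{k(n)} .$$
Since $M_\theta(x)\asymp2^{k(n)}$ by (1), the lower limit is negative. $\Box$

\section{Further discussion}

All our results concern the Dirichlet condition. A Neumann version of Theorem 3.1 would need a hypothesis on $U$, since an open set with infinitely many components has $0$ as a Neumann eigenvalue of infinite multiplicity.

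The upper bound uses little beyond finite ramification and the bounded remainder in (\ref{weyl}). The lower bound is more particular. Proposition 6.1 compares two quantities of the same order, and the comparison is decided by constants specific to $\SG$. We do not know which other p.c.f. self-similar sets satisfy the analogue of Theorem 3.1(2) for all open subsets. The nested fractals are the natural next case.

\end{document}
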